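\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Counting involutions directly]{A direct approach to the asymptotic
number of involutions in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulman, Guralnick and Stanton determined the large $n$ behavior of the number
of involutions in the finite general linear, unitary, symplectic and orthogonal
groups, and asked for a proof free of generating functions. We give a short
one, covering all of their cases. A single computation handles every family in
odd characteristic. In even characteristic we count involutions by their Wall
forms, so that no conjugacy classes or centralizers have to be determined.
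\end{abstract}

\maketitle

\section{Introduction}

Write $\inv(G)$ for the number of involutions in a finite group $G$, the
identity included. Prompted by questions of Pasechnik and Robinson about
$GL(n,2)$, Fulman, Guralnick and Stanton \cite{FGS} found the asymptotics of
$\inv(G)$ when $G$ is a classical group of growing dimension over a fixed finite
field. A typical result of theirs is that for even $q$, as $n\to\infty$ through
even values,
\[
\frac{\inv(GL(n,q))}{q^{n^2/2}}\longrightarrow
\prod_{i\ge1}\frac{(1+q^{3-8i})(1+q^{5-8i})(1-q^{-8i})}{1-q^{-2i}}.
\]
Their proof sums class sizes into a generating function, evaluates it by one of
nine ``sum=product'' identities, and applies Darboux's lemma. For symplectic and
orthogonal groups in even characteristic it also classifies the involutions and
computes their centralizers. Taylor and Vinroot \cite{TV} carried the same method
over to $SO$ and $\Omega$.

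The introduction of \cite{FGS} asks whether generating functions can be avoided.
We show that they can: Theorems \ref{GLlim}, \ref{Splim} and \ref{Olim} below
contain all the limit theorems of \cite{FGS}. Call the rank of $g-1$ the
\emph{rank} of the involution $g$. In each group, the number of involutions of a
given rank is a power of $q$ times a bounded factor, and the exponent is a concave
quadratic function of the rank. If the rank is measured from the point where this
exponent is largest, one can pass to the limit term by term. The only analysis
required is dominated convergence for series.

\begin{lemma}\label{dom}
Let $\sum_j|c_j|<\infty$. If the numbers $w_n(j)$ are bounded independently of
$n$ and $j$, and $w_n(j)\to w(j)$ for each $j$, then
$\sum_j c_jw_n(j)\to\sum_j c_jw(j)$.
\end{lemma}

We apply this to finite sums by taking $w_n(j)=0$ outside the range of summation.
The resulting series are turned into products by two classical identities of Euler
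and Jacobi, both of which are also used in \cite{FGS}. Apart from these we quote
only textbook facts on forms over finite fields, stated where they are needed.

Several ingredients have appeared before. Ginzburg and Pasechnik \cite{GP} took
termwise limits to find the rank distribution of a random square-zero matrix. Up
to normalization they obtained the series $E_\delta(1/q)$ of Section
\ref{Identities}, but they refer to \cite{FGS} for the asymptotics of the total
count. The description of classes in odd characteristic is standard, and is the
starting point of \cite{FGS} as well. For other forms of the exact counts in $GL$
and $U$, see \cite{FV} and \cite{M}. Lemma \ref{wall} is a case of Wall's
parametrization of isometries \cite{W}; Nokhodkar \cite{N} applies the Wall form
to the structure of orthogonal involutions in characteristic two. Invertible
symmetric matrices were counted by MacWilliams \cite{Mac}, and the use of a corner
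entry in Lemma \ref{diag} has a counterpart in \cite[Section 3.1]{L}.

Section \ref{Identities} evaluates the limiting series, and Section
\ref{Counting} contains the counting arguments common to all families. The general
linear and unitary groups are the subject of Section \ref{GL}, the symplectic
groups of Section \ref{Sp}, and the orthogonal groups of Section \ref{O}.

We end the introduction with two comments. First, the even characteristic
orthogonal groups, which take the most work in \cite{FGS}, here cost only a few
lines beyond the symplectic groups, because the two counts differ rank by rank by
an elementary factor (Proposition \ref{Ocount}). Second, we do not reprove the
generating functions of \cite{FGS}. They have a separate interest in connection
with character degree sums \cite{FV}, \cite{TV}.

\section{Identities}\label{Identities}

For real $t$ with $0<|t|<1$ and for $0\le m\le\infty$, put
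\[ (t)_m=\prod_{i=1}^m(1-t^i). \]
These numbers are positive and $(t)_m\to(t)_\infty>0$. So for fixed $t$ they lie
between two positive constants. This is the source of all the boundedness
assertions below.

Recall Euler's identity and the Jacobi triple product
\cite[Corollary 2.2 and Theorem 2.8]{A}: for complex $z\ne0$ and $|p|<1$,
\begin{align}
\sum_{k\ge0}\frac{z^kt^{\binom k2}}{(t)_k}&=\prod_{i\ge0}(1+zt^i),\label{euler}\\
\sum_{k\in\Z}z^kp^{k^2}&=\prod_{i\ge1}(1+zp^{2i-1})(1+z^{-1}p^{2i-1})(1-p^{2i}).
\label{jacobi}
\end{align}
For $\delta\in\{0,1\}$ define
\[
\theta_\delta(t)=\sum_{j\in\Z}t^{j(j+\delta)},\qquad
E_\delta(t)=\sum_{\substack{k\ge0\\ k\equiv\delta\ (2)}}
\frac{t^{(k^2-\delta)/2}}{(t)_k}.
\]
Taking $(z,p)=(t^\delta,t)$ in \eqref{jacobi} gives
\begin{equation}\label{theta}
\theta_\delta(t)=2^\delta\prod_{i\ge1}(1+t^{2i-1+\delta})^2(1-t^{2i}).
\end{equation}
The next proposition supplies the remaining product forms. The device of
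splitting the triple product by parity is taken from \cite[Section 2]{FGS}.

\begin{prop}\label{prod}
Let $y$ be a complex square root of $t$, and let
$P(y)=\prod_{i\ge1}(1+y^{2i-1})$. Then
\begin{align*}
E_\delta(t)&=\frac{P(y)+(-1)^\delta P(-y)}{2y^\delta}
=\prod_{i\ge1}
\frac{(1+t^{8i-3-4\delta})(1+t^{8i-5+4\delta})(1-t^{8i})}{1-t^{2i}},\\
\frac{\theta_\delta(t^2)}{(t)_\infty}
&=\frac{P(y)^2+(-1)^\delta P(-y)^2}{2y^\delta}
=2^\delta\prod_{i\ge1}\frac{(1+t^{4i-2+2\delta})^2(1-t^{4i})}{1-t^i}.
\end{align*}
\end{prop}

\begin{proof}
By \eqref{euler} with $z=y$, and \eqref{jacobi} with $(z,p)=(y,t)$ and $(1,y)$,
\[
P(y)=\sum_{k\ge0}\frac{y^{k^2}}{(t)_k}
=\frac1{(t^2)_\infty}\sum_{k\in\Z}y^{2k^2+k},\qquad
P(y)^2=\frac1{(t)_\infty}\sum_{k\in\Z}y^{k^2}.
\]
In each sum, changing $y$ to $-y$ multiplies the $k$th term by $(-1)^k$. Keep the
terms with $k=2j-\delta$ and divide by $y^\delta$. The three sums become
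$E_\delta(t)$, $\sum_{j\in\Z}t^{4j^2+(1-4\delta)j}$ and $\theta_\delta(t^2)$.
Evaluate the second by \eqref{jacobi} with $(z,p)=(t^{1-4\delta},t^4)$, and the
third by \eqref{theta}.
\end{proof}

\section{Counting involutions}\label{Counting}

From now on $q$ is a fixed prime power, $x=1/q$, and $\epsilon=\pm1$. In a limit
involving $\delta$, the variable $n$ tends to infinity through integers congruent
to $\delta$ modulo $2$. The facts about forms that we quote can be found in
\cite{T}. The group orders are
\begin{gather*}
|GL(m,q)|=q^{m^2}(x)_m,\qquad |U(m,q)|=q^{m^2}(-x)_m,\\
|Sp(2m,q)|=q^{2m^2+m}(x^2)_m,
\end{gather*}
and, for odd $q$,
\[
|O(2m+1,q)|=2q^{\binom{2m+1}2}(x^2)_m,\qquad
|O^\epsilon(2m,q)|=\frac{2q^{\binom{2m}2}(x^2)_m}{1+\epsilon x^m}\quad(m\ge1).
\]

Proposition \ref{odd} disposes of odd characteristic for all four families.

\begin{prop}\label{odd}
Assume $q$ is odd. Let $G_n$ be $GL(n,q)$, $U(n,q)$, $Sp(2n,q)$, or an orthogonal
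group of dimension $n$ and any type. Let $(c,t)$ be $(2,x)$, $(2,-x)$, $(4,x^2)$
or $(1,x^2)$ respectively. Then
\[
\lim_{n\to\infty}\frac{\inv(G_n)}{q^{c\lfloor n^2/4\rfloor}}
=\frac{\theta_\delta(x^c)}{(t)_\infty}.
\]
\end{prop}

\begin{proof}
By the size of a space we mean half its dimension in the symplectic case, and its
dimension otherwise. Let $h=2$ in the orthogonal case and $h=1$ otherwise. By the
order formulas, the group of a nondegenerate space $X$ of size $m$ has order
$q^{D(m)}\gamma(X)$, where $D(m)$ is $m^2$, $m^2$, $2m^2+m$ or $\binom m2$
respectively, and where $\gamma(X)$ lies between two positive constants and tends
to $h\,(t)_\infty$ as $m\to\infty$. In each case
\[ D(n)-D(r)-D(n-r)=cr(n-r). \]

An involution in $G_n$ amounts to a decomposition $V=V_+\oplus V_-$ of the natural
module into eigenspaces, which must be orthogonal if there is a form. Its class is
determined by the isometry types of $V_+$ and $V_-$, and its centralizer is the
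product of their groups. Fix the size $r$ of $V_-$. If $r=0$ or $r=n$ there is one
class. If $0<r<n$ there are exactly $h$ classes. Indeed, in the first three
families there is one isometry type of each size. Orthogonal spaces of a given
positive dimension are classified by the discriminant, which can be either square
class, and the only constraint is that the discriminants of $V_+$ and $V_-$
multiply to that of $V$.

So the number of involutions with $V_-$ of size $r$ is
\[
q^{cr(n-r)}\sum_{\text{classes}}\frac{\gamma(V)}{\gamma(V_+)\gamma(V_-)}.
\]
The sum is bounded, and when $r$ and $n-r$ both tend to infinity it tends to
$h/(h\,(t)_\infty)=1/(t)_\infty$. Put $r=\lfloor n/2\rfloor-j$, so that
$r(n-r)=\lfloor n^2/4\rfloor-j(j+\delta)$, and apply Lemma \ref{dom} with
$c_j=x^{cj(j+\delta)}$.
\end{proof}

For the rest of this section $q$ is even, so that $g=1+N$ is an involution exactly
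when $N^2=0$. Let $V$ carry a nondegenerate form $(\ ,\ )$, linear in the first
variable, which is either Hermitian over $\F=\F_{q^2}$ or alternating over
$\F=\F_q$. In the second case conjugation is trivial, and ``Hermitian'' will mean
``symmetric''. A subspace $W$ is \emph{totally isotropic} if
$W\subseteq W^\perp$. In the second case we may also be given a quadratic form $Q$
with $Q(u+v)=Q(u)+Q(v)+(u,v)$. Note that $Q$ need not vanish on a totally
isotropic subspace.

\begin{lemma}\label{wall}
The involutions $g=1+N$ preserving $(\ ,\ )$ are in bijection with the pairs
$(W,\chi)$, where $W$ is a totally isotropic subspace and $\chi$ is a
nondegenerate Hermitian form on $W$. The bijection is given by $W=NV$ and
\begin{equation}\label{chi}
\chi(Nv,w)=(v,w)\qquad(v\in V,\ w\in W).
\end{equation}
Moreover, $g$ preserves $Q$ if and only if $\chi(w,w)=Q(w)$ for all $w\in W$.
\end{lemma}

\begin{proof}
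An involution is an isometry exactly when it is self-adjoint. A self-adjoint $N$
with image $W$ has kernel $W^\perp$, so it satisfies $N^2=0$ exactly when $W$ is
totally isotropic. Fix such a $W$. Since $(\ ,\ )$ pairs $V/W^\perp$ perfectly
with $W$, equation \eqref{chi} is a bijection between isomorphisms
$N\colon V/W^\perp\to W$ and nondegenerate sesquilinear forms $\chi$ on $W$. As
$\chi(Nu,Nv)=(u,Nv)$ and $\overline{\chi(Nv,Nu)}=(Nu,v)$, the form $\chi$ is
Hermitian exactly when $N$ is self-adjoint. Finally,
\[ Q(gv)-Q(v)=Q(Nv)+(v,Nv)=Q(Nv)+\chi(Nv,Nv). \qedhere\]
\end{proof}

The subspaces $W$ are counted by the following standard formulas.

\begin{lemma}\label{iso}
Let $I_r$ be the number of totally isotropic $r$-dimensional subspaces of $V$.
\begin{enumerate}
\item If $V$ is unitary of dimension $n$ and $0\le r\le n/2$, then
\[ I_r\,|GL(r,q^2)|=q^{2nr-r^2}\,(-x)_n/(-x)_{n-2r}. \]
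\item If $V$ is symplectic of dimension $2n$ and $0\le r\le n$, then
\[ I_r\,|GL(r,q)|=q^{2nr-\binom r2}\,(x^2)_n/(x^2)_{n-r}. \]
\item If $Q$ has type $\epsilon$, then the proportion of the subspaces in part 2
on which $Q$ vanishes is $(q^{n-r}+\epsilon)/(q^n+\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count ordered bases. Once $i$ vectors have been chosen, with span $X$, the next
is one of the $|\F|^i$ lifts of a nonzero isotropic vector of $X^\perp/X$ (in part
3, of a nonzero zero of $Q$ there). The space $X^\perp/X$ is nondegenerate, of the
same kind and type as $V$, and of dimension $\dim V-2i$. The number of such vectors
is $q^{2m-1}(1-(-x)^m)(1-(-x)^{m-1})$ in a unitary space of dimension $m$, is
$q^{2m}-1$ in a symplectic space of dimension $2m$, and is
$(q^m-\epsilon)(q^{m-1}+\epsilon)$ in a quadratic space of dimension $2m$ and type
$\epsilon$. Multiplying over $0\le i<r$ gives parts 1 and 2. The proportion in part
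3 is the telescoping product of $(q^{m-1}+\epsilon)/(q^m+\epsilon)$ over
$n-r<m\le n$.
\end{proof}

\section{General linear and unitary groups}\label{GL}

These two families are treated together. In this section either $G_n=GL(n,q)$ and
$t=1/q$, or $G_n=U(n,q)$ and $t=-1/q$. We first give the exact count for even $q$,
where an involution has rank at most $n/2$.

\begin{prop}\label{GLcount}
For even $q$ and $0\le r\le n/2$, the number of involutions of rank $r$ in $G_n$ is
\[ q^{2r(n-r)}\frac{(t)_n}{(t)_r(t)_{n-2r}}. \]
\end{prop}

\begin{proof}
A square-zero map of rank $r$ on $V=\F_q^n$ is given by an $r$-dimensional
subspace $W$ and a surjection $V/W\to W$. There are $q^{mr}(x)_m/(x)_{m-r}$
independent $r$-tuples in $\F_q^m$, and dually the same number of surjections
$\F_q^m\to\F_q^r$. So the count for $GL(n,q)$ is
\[
\frac{q^{nr}(x)_n}{(x)_{n-r}\,|GL(r,q)|}\cdot
\frac{q^{(n-r)r}(x)_{n-r}}{(x)_{n-2r}}.
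\]
The nondegenerate Hermitian forms on $\F_{q^2}^r$ are all equivalent, so by Lemma
\ref{wall} the count for $U(n,q)$ is $I_r\,|GL(r,q^2)|/|U(r,q)|$. The order
formulas and Lemma \ref{iso} reduce both counts to the stated expression.
\end{proof}

\begin{theorem}\label{GLlim}
Let $y$ be a square root of $t$.
\begin{enumerate}
\item For even $q$,
\begin{align*}
\lim_{n\to\infty}\frac{\inv(G_n)}{q^{\lfloor n^2/2\rfloor}}
&=\frac1{2y^\delta}\Bigl[\prod_{i\ge1}(1+y^{2i-1})
+(-1)^\delta\prod_{i\ge1}(1-y^{2i-1})\Bigr]\\
&=\prod_{i\ge1}
\frac{(1+t^{8i-3-4\delta})(1+t^{8i-5+4\delta})(1-t^{8i})}{1-t^{2i}}.
\end{align*}
\item For odd $q$,
\begin{align*}
\lim_{n\to\infty}\frac{\inv(G_n)}{q^{\lfloor n^2/2\rfloor}}
&=\frac1{2y^\delta}\Bigl[\prod_{i\ge1}(1+y^{2i-1})^2
+(-1)^\delta\prod_{i\ge1}(1-y^{2i-1})^2\Bigr]\\
&=2^\delta\prod_{i\ge1}\frac{(1+t^{4i-2+2\delta})^2(1-t^{4i})}{1-t^i}.
\end{align*}
\end{enumerate}
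\end{theorem}

\begin{proof}
For even $q$, put $k=n-2r$ in Proposition \ref{GLcount}. Then
$2r(n-r)=\lfloor n^2/2\rfloor-(k^2-\delta)/2$. The integer $(k^2-\delta)/2$ is
even and $t=\pm x$, so
\[
\frac{\inv(G_n)}{q^{\lfloor n^2/2\rfloor}}
=\sum_{\substack{0\le k\le n\\ k\equiv\delta\ (2)}}
\frac{t^{(k^2-\delta)/2}}{(t)_k}\cdot\frac{(t)_n}{(t)_{(n-k)/2}}.
\]
The last factor is bounded and tends to $1$ for fixed $k$. By Lemma \ref{dom} the
limit is $E_\delta(t)$. For odd $q$ the limit is $\theta_\delta(t^2)/(t)_\infty$,
by Proposition \ref{odd}. Both are evaluated in Proposition \ref{prod}.
\end{proof}

{\it Remark:} Robinson's constant for $GL(n,2)$ with $n$ even is
$E_0(1/2)=1+\frac23+\frac4{315}+\cdots=1.679\ldots$. The successive terms are the
limiting contributions of the ranks $n/2$, $n/2-1$, $n/2-2$, and so on.

\section{Symplectic groups}\label{Sp}

In view of Lemma \ref{wall}, for even $q$ we have to count symmetric forms. Let $W$
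be an $r$-dimensional space over $\F_q$. Squaring is an automorphism of $\F_q$, so
every additive quadratic form on $W$ is the square of a unique linear form
$\lambda$. This applies to $w\mapsto\chi(w,w)$ for any symmetric form $\chi$. We
count the forms $\chi$ for each $\lambda$ separately, since that is what the
orthogonal groups will require.

\begin{lemma}\label{diag}
Assume $q$ is even, and put
$S_r=|GL(r,q)|\,q^{-\binom r2}/(x^2)_{\lfloor r/2\rfloor}$. Given a linear form
$\lambda$ on $W$, the number of nondegenerate symmetric forms $\chi$ with
$\chi(w,w)=\lambda(w)^2$ for all $w$ is
\[
\begin{cases}
S_r/q^r&\text{if $r$ is even},\\
S_r/(q^r-1)&\text{if $r$ is odd and $\lambda\ne0$},\\
0&\text{if $r$ is odd and $\lambda=0$}.
\end{cases}
\]
In particular, $W$ carries $S_r$ nondegenerate symmetric forms in all.
\end{lemma}

\begin{proof}
Alternating matrices of odd order are singular. The invertible ones of even order
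$m$ are all congruent, so they number $a_m=|GL(m,q)|/|Sp(m,q)|$.

We may assume $r\ge1$. Choose a basis of $W$ whose first $r-1$ vectors lie in
$\ker\lambda$. The symmetric forms belonging to $\lambda$ are those with Gram matrix
$\bigl(\begin{smallmatrix}A&b\\ b^\top&d\end{smallmatrix}\bigr)$, where $A$ is any
alternating matrix of order $r-1$, $b$ is any column, and $d$ is a fixed scalar,
which vanishes exactly when $\lambda=0$. Now
\[
\det\begin{pmatrix}A&b\\ b^\top&d\end{pmatrix}
=d\det A+\det\begin{pmatrix}A&b\\ b^\top&0\end{pmatrix},
\]
and both matrices on the right are alternating. If $r$ is even the first term
vanishes, so the count is $a_r=S_r/q^r$. If $r$ is odd the second term vanishes, so
the count is $0$ for $d=0$ and $q^{r-1}a_{r-1}$ for $d\ne0$. The latter equals
$S_r/(q^r-1)$, because $|GL(r,q)|=(q^r-1)q^{r-1}|GL(r-1,q)|$.
\end{proof}

By Lemmas \ref{wall}, \ref{iso} and \ref{diag}, for even $q$ the number of
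involutions of rank $r$ in $Sp(2n,q)$ is
\begin{equation}\label{sr}
s_r=I_rS_r=q^{n^2+n}\,\frac{x^{k^2+k}}{(x^2)_k}\cdot
\frac{(x^2)_n}{(x^2)_{\lfloor r/2\rfloor}},\qquad k=n-r,\quad 0\le r\le n.
\end{equation}
Here we used $2nr-r(r-1)=n^2+n-k^2-k$.

\begin{theorem}\label{Splim}
\mbox{}
\begin{enumerate}
\item For odd $q$,
\begin{align*}
\lim_{n\to\infty}\frac{\inv(Sp(2n,q))}{q^{n^2-\delta}}
&=\frac{q^\delta}2\Bigl[\prod_{i\ge1}(1+q^{1-2i})^2
+(-1)^\delta\prod_{i\ge1}(1-q^{1-2i})^2\Bigr]\\
&=2^\delta\prod_{i\ge1}\frac{(1+q^{4-4\delta-8i})^2(1-q^{-8i})}{1-q^{-2i}}.
\end{align*}
\item For even $q$,
\[
\lim_{n\to\infty}\frac{\inv(Sp(2n,q))}{q^{n^2+n}}=\prod_{i\ge1}(1+q^{-2i}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Propositions \ref{odd} and \ref{prod} with $t=x^2$ and $y=x$,
since $4\lfloor n^2/4\rfloor=n^2-\delta$. For part 2, the last factor of
\eqref{sr} is bounded and tends to $1$ for fixed $k$. By Lemma \ref{dom} the limit
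is $\sum_{k\ge0}x^{k^2+k}/(x^2)_k$, which is \eqref{euler} with $z=t=x^2$.
\end{proof}

{\it Remark:} When $q$ and $n$ are odd, the numerators in Theorems \ref{GLlim} and
\ref{Splim} have the shape $(1+u)^2(1-u)$. For $GL$ and $Sp$ they are printed in
\cite{FGS} as $(1+u)(1-u^2)$.

\section{Orthogonal groups}\label{O}

For even $q$ we have $O(2n+1,q)\cong Sp(2n,q)$, so only even dimensions need
attention. There the count reduces to the symplectic one.

\begin{prop}\label{Ocount}
For even $q$, $n\ge1$ and $0\le r\le n$, the number of involutions of rank $r$ in
$O^\epsilon(2n,q)$ is $q^{-r}s_r$ if $r$ is even, and $q^{-r}s_r/(1+\epsilon x^n)$
if $r$ is odd.
\end{prop}

\begin{proof}
On a totally isotropic subspace $W$ the form $Q$ is additive, so it is the square
of a linear form $\lambda$. By Lemma \ref{wall}, the involutions $g$ in
$O^\epsilon(2n,q)$ with $(g-1)V=W$ are counted by Lemma \ref{diag}. If $r$ is even,
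each of the $I_r$ subspaces contributes $S_r/q^r$. If $r$ is odd, those on which
$Q$ vanishes contribute nothing and the others contribute $S_r/(q^r-1)$ each. By
Lemma \ref{iso}, the proportion of the latter is
\[
1-\frac{q^{n-r}+\epsilon}{q^n+\epsilon}=\frac{q^{-r}(q^r-1)}{1+\epsilon x^n}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{Olim}
\mbox{}
\begin{enumerate}
\item For odd $q$,
\begin{align*}
\lim_{n\to\infty}\frac{\inv(O^\epsilon(2n,q))}{q^{n^2}}
&=\prod_{i\ge1}(1+q^{1-2i})^2,\\
\lim_{n\to\infty}\frac{\inv(O(2n+1,q))}{q^{n^2+n}}
&=2\prod_{i\ge1}(1+q^{-2i})^2.
\end{align*}
\item For even $q$,
\[
\lim_{n\to\infty}\frac{\inv(O^\epsilon(2n,q))}{q^{n^2}}
=\prod_{i\ge1}(1+q^{1-2i}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{odd}, applied in dimensions $2n$ and $2n+1$, the limits in part
1 are $\theta_0(x)/(x^2)_\infty$ and $\theta_1(x)/(x^2)_\infty$. These are
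evaluated by \eqref{theta}.

For part 2, Proposition \ref{Ocount} and \eqref{sr} show that the number of
involutions of rank $n-k$ is $q^{n^2}x^{k^2}/(x^2)_k$ times a bounded factor which
tends to $1$ for fixed $k$. By Lemma \ref{dom} the limit is
$\sum_{k\ge0}x^{k^2}/(x^2)_k$, which is \eqref{euler} with $z=x$ and $t=x^2$.
\end{proof}

{\it Remark:} The exact counts can be tested against symmetric groups. For $q=2$
and $n=2$, formula \eqref{sr} gives $(s_0,s_1,s_2)=(1,15,60)$, and Proposition
\ref{Ocount} gives $1+10+15$ for $\epsilon=-1$. The totals $76$ and $26$ are
correct for $Sp(4,2)\cong\mathrm{Sym}(6)$ and $O^-(4,2)\cong\mathrm{Sym}(5)$. For
$q=2$, $n=3$ and $\epsilon=1$ we get $1+28+315+420=764$, which is correct for
$O^+(6,2)\cong\mathrm{Sym}(8)$.

\end{document}
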